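\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{asn}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\bbQ{\mathbb{Q}}
\def\bbR{\mathbb{R}}
\def\one{\mathbf{1}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\de{\mathsf{d}}
\def\Is{\mathsf{Is}}
\def\sph{\mathsf{sph}}
\def\hop{\mathsf{hop}}
\def\Tr{\mathsf{Tr}}
\def\Var{\mathsf{Var}}
\def\KL{\mathsf{KL}}
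\def\TW{\mathsf{TW}_1}
\def\se{\mathsf{e}}
\def\sfp{\mathsf{p}}
\def\sv{\mathsf{v}}
\def\oq{\bar q}
\def\ox{\bar x}

\title[Perceptron free energy fluctuations]{Perceptron free energy fluctuations up to the annealed threshold and past criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Gong, Huang and Li proved a Gaussian CLT for the free energy of symmetric spherical and Ising perceptrons under a second moment condition. We remove that condition. For any activation of subquadratic exponential growth, even or not, the CLT holds at all constraint densities below an explicit threshold $\alpha_c$. Above $\alpha_c$ the partition function is exponentially smaller than its mean. At $\alpha_c$ the CLT fails if the model is not critical, and it holds on the scale $(\frac16\log N)^{1/2}$ at a continuous transition of a symmetric model.

We also follow symmetric models a distance $\tau$ past such a transition, and prove Tracy--Widom fluctuations for $N^{-1/3}\sqrt{\log N}\ll\tau\ll N^{-1/4}$. The proof combines a bound on the weight of spherical caps, derived from the planted model, with a moment computation conditional on the spectrum of the disorder.
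\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

An \emph{activation} is a Borel function $\phi:\bbR\to[0,\infty)$, not almost everywhere constant, such that
\begin{equation}\label{e:growth}
\sup_{z\in\bbR}\phi(z)e^{-\eps z^2}<\infty\qquad\text{for every }\eps>0.
\end{equation}
Fix $\alpha>0$, put $M=\lfloor\alpha N\rfloor$, and let $G$ be an $M\times N$ standard Gaussian matrix with rows $g^1,\dots,g^M$. Write $\nu_N^\sph$ and $\nu_N^\Is$ for the uniform probability measures on $S_N=\sqrt N\,\mathbb S^{N-1}$ and on $\{\pm1\}^N$. For $\ast\in\{\sph,\Is\}$, the perceptron partition function is
\[
Z_N^\ast(\phi)=\int\prod_{a=1}^M\phi\Big(\frac{(g^a,x)}{\sqrt N}\Big)\,\nu_N^\ast(\de x).
\]
With $Z\sim\cN(0,1)$, set
\[
m_\phi=\E\phi(Z),\qquad\psi=\phi/m_\phi,\qquad s=\E[Z^2\psi(Z)],\qquad\theta=\alpha(s-1)^2.
\]
For $\theta\le1$, we say that \emph{the CLT holds} if
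\begin{equation}\label{e:clt}
\frac{\log Z_N^\ast(\phi)-M\log m_\phi+\sigma^2/2}{\sigma}\Longrightarrow\cN(0,1),
\qquad
\sigma^2=\begin{cases}-\frac12\log(1-\theta)&\theta<1,\\ \frac16\log N&\theta=1.\end{cases}
\end{equation}
When $s=1$, this is read as $\log Z_N^\ast(\phi)-M\log m_\phi\to0$ in probability.

Abbe, Li and Sly \cite{ALS} proved \eqref{e:clt} for the symmetric Ising perceptron below its capacity. Du, Gong, Huang and Li \cite[Theorem 1.2]{DGHL} proved it for even, piecewise continuous $\phi$, the critical case $\theta=1$ included, under the following hypothesis. Let $\Phi(q)=\E[\psi(Z_1)\psi(Z_2)]$ for standard Gaussians of correlation $q$. They assume that $0$ is the only maximizer on $[-1,1]$ of the second moment rate
\[
\cF_\ast(q)=\alpha\log\Phi(q)+\begin{cases}\frac12\log(1-q^2)&\ast=\sph,\\-\frac{1+q}2\log(1+q)-\frac{1-q}2\log(1-q)&\ast=\Is.\end{cases}
\]
A second moment can be carried by rare samples of $G$, so this hypothesis need not reflect the typical behavior of the model. \textbf{We show that the range of the CLT is governed by a different one-dimensional potential.}

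Let $T_qf(z)=\E f(\sqrt q\,z+\sqrt{1-q}\,Z)$. For $h\ge0$ and $q\in[0,1]$, define
\begin{gather*}
\Lambda_\sph(h)=\tfrac12\big(h-\log(1+h)\big),\qquad
\Lambda_\Is(h)=\E\log\cosh(h+\sqrt h\,Z)-\tfrac h2,\\
I_\ast(q)=\sup_{h\ge0}\Big\{\frac{hq}2-\Lambda_\ast(h)\Big\},\qquad
\Psi(q)=\E\big[T_q\psi(Z)\log T_q\psi(Z)\big].
\end{gather*}
In particular $I_\sph(q)=-\frac12(q+\log(1-q))$ and $I_\Is(1)=\log2$. The potential and its threshold are
\begin{equation}\label{e:threshold}
\cP_\ast(q)=\alpha\Psi(q)-I_\ast(q),\qquad\qquad\alpha_c=\inf_{0<q\le1}\frac{I_\ast(q)}{\Psi(q)}.
\end{equation}
Lemma~\ref{l:scalar} shows that $\alpha_c\le(s-1)^{-2}$, and that $\alpha_c>0$ exactly when $\E[Z\phi(Z)]=0$.

\begin{asn}[Planted RS regime]\label{a:main}
We have $\cP_\ast(q)<0$ for all $q\in(0,1]$.
\end{asn}

This holds for $\alpha<\alpha_c$ and fails for $\alpha>\alpha_c$. If it holds at $\alpha_c$, we call the transition \emph{continuous}. In that case $\theta=1$ at $\alpha_c$, again by Lemma~\ref{l:scalar}.

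\begin{thm}[Range of the perceptron CLT]\label{t:main}
Let $\phi$ be an activation and $\ast\in\{\sph,\Is\}$.
\begin{enumerate}
\item\label{i:below} If $\alpha<\alpha_c$, then $\theta<1$ and the CLT holds.
\item\label{i:critical} If $\alpha=\alpha_c$, the transition is continuous and $\phi$ is even, then the CLT holds, with $\sigma^2=\frac16\log N$.
\item\label{i:jump} If $\alpha=\alpha_c$ and $\theta<1$, then the CLT fails.
\item\label{i:above} If $\alpha>\alpha_c$, there is $c>0$ such that for large $N$, with probability at least $1-e^{-cN}$,
\[
\log Z_N^\ast(\phi)\le M\log m_\phi-cN.
\]
\end{enumerate}
\end{thm}

Our second result crosses a continuous transition by letting the activation vary with $N$. A sequence of activations $\phi_N$ is \emph{admissible with limit $\phi$} if $\E|\phi_N(Z)-\phi(Z)|\to0$ and \eqref{e:growth} holds uniformly in $N$. An example is $\phi_N(z)=\phi(\gamma_Nz)$ with $\gamma_N\to1$. We write $\psi_N,s_N,\Psi_N$ for the quantities attached to $\phi_N$, and $\TW$ for a GOE Tracy--Widom variable.

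\begin{thm}[Fluctuations past criticality]\label{t:window}
Suppose that $(\phi,\alpha)$ satisfies Assumption~\ref{a:main} with $\theta=1$. Let $(\phi_N)$ be even and admissible with limit $\phi$, and assume
\begin{equation}\label{e:tau}
\tau_N:=\alpha(s_N-1)^2-1\ge0,\qquad\tau_N=o(N^{-1/4}).
\end{equation}
Write $\tau_N=b_NN^{-1/3}\sqrt{\log N}$ and $\sigma^2=\frac16\log N$, and set
\[
\Xi_N=\log Z_N^\ast(\phi_N)-M\log m_{\phi_N}+\frac{\log N}{12}+\frac{N\tau_N^3}{48s^2}.
\]
\begin{enumerate}
\item If $b_N\to0$, then $\Xi_N/\sigma\Rightarrow\cN(0,1)$.
\item If $b_N\to b\in(0,\infty)$ and $s>1$, then $\Xi_N/\sigma\Rightarrow Z+\frac{\sqrt6\,b}{4s^{2/3}}\TW$, with independent summands.
\item If $b_N\to\infty$, then $4s^{2/3}\,\Xi_N/(N^{1/3}\tau_N)\Rightarrow\TW$.
\end{enumerate}
\end{thm}

\begin{rmk}
For even $\phi$, Theorem~\ref{t:main} decides whether the CLT holds in all cases but one: $\alpha=\alpha_c$, $\theta=1$, and $\cP_\ast$ also vanishes at some $q>0$. We do not settle this coincidence of two transitions in general. The CLT fails there if the spins are Ising, $\phi$ is an indicator and $\cP_\Is(1)=0$; see \S\ref{s:sharp}. We also do not identify the limit law in Theorem~\ref{t:main}\ref{i:jump}. The condition $s>1$ in Theorem~\ref{t:window}(b) is used only to quote an independence result for the upper Wishart edge.
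\end{rmk}

\subsection{Applications of the main results}

The next proposition shows that Theorem~\ref{t:main} contains \cite[Theorem 1.2]{DGHL}, and that the second moment threshold is sharp in only two situations.

\begin{ppn}[Proved in \S\ref{s:sharp}]\label{p:2mt}
Let $\phi$ be even and suppose $\cF_\ast\le0$ on $[-1,1]$. Then Assumption~\ref{a:main} holds, unless $\ast=\Is$, $\phi$ is a.e.\ a multiple of an indicator, and $\cF_\Is(1)=0$. Outside this exception, $\theta<1$ implies $\alpha<\alpha_c$.
\end{ppn}

In particular, whenever the second moment regime of a spherical model ends before $\theta$ reaches $1$, the CLT continues strictly beyond it.

\begin{ex}[An arbitrarily large gain]
For $w,\varsigma\in(0,1)$, take spherical spins and
\[
\phi(z)=1-w+w\varsigma^{-1}e^{-(\varsigma^{-2}-1)z^2/2}.
\]
Convexity of entropy gives $\Psi(q)\le wI_\sph((1-\varsigma^2)q)$, so $\alpha_c\ge1/w$. On the other hand $\Phi(q)\ge w^2(1-(1-\varsigma^2)^2q^2)^{-1/2}$. Choosing $q$ near $1$ and then $\varsigma$ small makes $\cF_\sph(q)>0$ already at $\alpha=2$. The ratio of the two thresholds is therefore unbounded.
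\end{ex}

\begin{ex}[Criticality outside the second moment regime]
Let $u$ be uniform on $[-\gamma,\gamma]$ and $\phi(z)=\E e^{uz-u^2/2}$, so that $s-1=\gamma^2/3$. The Gaussian channel identities \eqref{e:immse} give $\Psi'(0)=0$ and $2\Psi''(q)=\E[\Var(u\mid\sqrt q\,u+Z)^2]$. The conditional law is log-concave on $[-\gamma,\gamma]$, so its variance is at most $\gamma^2/3$ (compare it with the log-affine density of the same mean). Hence $\Psi(q)\le(s-1)^2q^2/4$, while $I_\ast(q)>q^2/4$ for $q>0$. Both models thus have a continuous transition at $\alpha_c=9/\gamma^4$. At this density, $\Phi(q)=\E e^{quu'}$ with $u'$ an independent copy of $u$ gives
\[
\cF_\Is(q)\ge\cF_\sph(q)=\Big(\frac{\gamma^4}{900}-\frac14\Big)q^4+O(q^6).
\]
For $\gamma\ge4$ the second moment is exponentially too large, and the critical CLT nevertheless holds.
\end{ex}

\begin{ex}[Bipartite SK model]
The activation $\cosh(\gamma_Nz)$ with Ising spins gives the bipartite Sherrington--Kirkpatrick (SK) model at inverse temperature $\gamma_N$. Here $s_N=1+\gamma_N^2$ and $\tau_N=\alpha\gamma_N^4-1$. By \cite[Example 1.6]{DGHL} and Proposition~\ref{p:2mt}, all three parts of Theorem~\ref{t:window} apply.
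\end{ex}

\subsection{Proof method: comparison with Hopfield model}

As in \cite{DGHL}, we compare with a spherical Hopfield model built from the same disorder. Put $W=G^\top G/N$ and $\beta=(s_N-1)/s_N$, and normalize both partition functions to have mean one:
\[
L=\frac{Z_N^\ast(\phi_N)}{m_{\phi_N}^M},\qquad A=s_N^{-M/2}\int e^{\beta(x,Wx)/2}\,\nu_N^\sph(\de x).
\]
We work in one of two settings:
\begin{itemize}
\item[(HT)] $\phi_N=\phi$, $\E[Z\phi(Z)]=0$ and $\theta<1$;
\item[(CR)] $(\phi_N)$ is even and admissible with limit $\phi$, $\theta=1$, and \eqref{e:tau} holds.
\end{itemize}

\begin{thm}[Proved in \S\ref{s:proof}]\label{t:comparison}
Under Assumption~\ref{a:main}, in both settings, $L/A\to1$ in probability.
\end{thm}

Let $A_0$ be the value of $A$ when $s_N$ is replaced by $s$. For $0<\theta\le1$, with no further hypothesis, \cite[Theorem 1.8]{DGHL} states that
\begin{equation}\label{e:hop-clt}
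\mathcal Z_N:=\sigma^{-1}\big(\log A_0+\sigma^2/2\big)\Longrightarrow\cN(0,1).
\end{equation}

\begin{thm}[Proved in \S\ref{s:hopfield}]\label{t:hopfield}
In setting \textup{(CR)} there are variables $\mathcal T_N\Rightarrow\TW$ with
\[
\log A=\log A_0-\frac{N\tau_N^3}{48s^2}+\frac{N^{1/3}\tau_N}{4s^{2/3}}\,\mathcal T_N+O_\bbP\big(\log(2+N^{1/3}\tau_N)\big).
\]
If $s>1$, then $\mathcal Z_N$ and $\mathcal T_N$ are asymptotically independent.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{i:below},\ref{i:critical} and Theorem~\ref{t:window}]
Part \ref{i:below} falls under (HT) by Lemma~\ref{l:scalar}, and the other statements fall under (CR). Theorem~\ref{t:comparison} gives $\log L=\log A+o_\bbP(1)$. If $s=1$ then $A=1$. Otherwise apply \eqref{e:hop-clt} and Theorem~\ref{t:hopfield}.
\end{proof}

\subsection{Related work and proof discussion}

The Hopfield comparison and the choice of $\beta$ are due to \cite{DGHL}. They extend the comparison of Du and Huang \cite{DH} between the Ising and spherical SK models, which exploits rotational invariance of the disorder. From \cite{DGHL} we use results about the Hopfield model alone, namely \eqref{e:hop-clt}, parts of Fact~\ref{f:rmt}, and Lemma~\ref{l:density}(a). Our comparison is in probability rather than in $L^2$, and it needs no inverse moments of $A$.

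An extension of the Gaussian CLT to $\tau_N=O(N^{-1/3})$ is announced without proof in \cite[Remark 1.3]{DGHL}. The passage from Gaussian to Tracy--Widom fluctuations is known for the spherical SK model \cite{BL,Lan,JKOP} and its bipartite version \cite{CWL}. Cheng, Liu, Shao and Xu \cite{CLSX} proved it for the Ising SK model, also up to distance $o(N^{-1/4})$ and through a cubic overlap tail. Choo and Lee \cite{CL} prove high-temperature CLTs for generalized Hopfield models with general disorder, under a second moment condition on the priors.

For sparse random factor graphs, the planted free energy locates the end of the annealed phase \cite{CKPZ}, and the limit law of the partition function persists up to that point \cite{CEJKK}. The analogue for spiked Wigner matrices is in \cite{EKJ}. These limit laws concern the interior of the phase.

The potential $\cP_\ast$ has the form of the replica formula for generalized linear models of Barbier, Krzakala, Macris, Miolane and Zdeborov\'a \cite{BKMMZ}. We prove the version we need, since we require rough activations and a lower bound with error $O(\sqrt N)$. That proof draws on interpolation with a Gaussian side channel \cite{BM} and on Mourrat's Hamilton--Jacobi viewpoint \cite{Mou}.

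\section{Proof overview}

Throughout, $(\phi_N)$ is admissible with limit $\phi$, and estimates are claimed for large $N$. Norms $\|\cdot\|_p$ of functions refer to standard Gaussian measure; note that $\|\psi_N-\psi\|_p\to0$ for all $p<\infty$. The constants $c,C>0$ do not depend on $N$ and may change between lines. Write
\begin{gather*}
R(x,x')=\frac{(x,x')}N,\qquad z(x)=\frac{Gx}{\sqrt N},\\
\ell(x)=\prod_{a=1}^M\psi_N(z_a(x)),\qquad\ell_\hop(x)=s_N^{-M/2}e^{\beta\|z(x)\|^2/2}.
\end{gather*}
Thus $L=\int\ell\,\de\nu_N^\ast$ and $A=\int\ell_\hop\,\de\nu_N^\sph$.

\subsection{Large overlaps}
Define the weight of the heaviest cap,
\[
\cC_\delta=\sup_{v\in S_N}\int\ell(x)\one\{R(x,v)>\delta\}\,\nu_N^\ast(\de x).
\]
Pairs with $|R|>\delta$ contribute at most $2\cC_\delta L$ to $L^2$. Their \emph{expected} contribution may be exponentially large, but solving a quadratic inequality for $L$ shows that we only need $\E\cC_\delta$ to be small. This expectation is the best possible probability of finding a vector with overlap above $\delta$ with a planted configuration. We bound it through the planted free energy, which is where $\cP_\ast$ enters.

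\subsection{Small overlaps}
We condition on the spectrum of $W$, which fixes $A$. Averaging over the singular vectors of $G$ replaces $\ell(x)\ell(x')$ by $\ell_\hop(x)\ell_\hop(x')$ times a function of
\[
\se=\frac{\|z(x)\|^2}M-s_N,\qquad\se'=\frac{\|z(x')\|^2}M-s_N,\qquad\sfp=\frac{(z(x),z(x'))}M.
\]
A local limit theorem shows that this function nearly factorizes, up to a factor $e^{CN\varrho^k}$, where
\[
\varrho=|R(x,x')|+|\sfp|,\qquad k=3\text{ in (HT)},\qquad k=4\text{ in (CR)}.
\]
Under the Hopfield Gibbs measure, the tail of $\varrho$ decays like $e^{-cN\varrho^{k-1}}$, which absorbs that factor.

\subsection*{Organization of the paper}
\begin{itemize}
\item \S\ref{s:proof} derives Theorem~\ref{t:comparison} from three inputs.
\item \S\ref{s:planted} studies the planted model and proves the cap bound.
\item \S\ref{s:hopfield} proves the Gibbs measure estimates and Theorem~\ref{t:hopfield}.
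\item \S\ref{s:sharp} proves Theorem~\ref{t:main}\ref{i:jump},\ref{i:above} and Proposition~\ref{p:2mt}.
\end{itemize}

\section{Proof of Hopfield comparison theorem}\label{s:proof}

In this section we assume (HT) or (CR).

\subsection{Inputs to the proof}

\begin{ppn}[Proved in \S\ref{ss:caps}]\label{p:caps}
Under Assumption~\ref{a:main}, for every $\delta\in(0,1)$ there is $c>0$ with $\E\cC_\delta\le e^{-cN^{1/3}}$.
\end{ppn}

Let $\la\cdot\ra_G$ denote the average over independent samples $x,x'$ from the Hopfield Gibbs measure $\mu_G=A^{-1}\ell_\hop\,\nu_N^\sph$.

\begin{ppn}[Proved in \S\ref{ss:gibbs}]\label{p:gibbs}
Let $s\ne1$. There are events $\cG_N$, determined by the spectrum of $W$, with $\bbP(\cG_N)\to1$, on which $\|W\|_{\rm op}\le C$, $A\ge e^{-N^{1/4}}$, and the following hold uniformly.
\begin{enumerate}
\item The law of $\sqrt M\,\se$ under $\mu_G$ converges to $\cN(0,2s^2)$.
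\item For each $\kappa\in(0,1)$ there is $\delta>0$ such that $\la e^{(1-\kappa)M\se^2/(4s^2)}\one\{|\se|\le\delta\}\ra_G=O(1)$.
\item For each $C>0$ there is $\delta>0$ such that $\la(e^{CN\varrho^k}-1)\one\{\varrho\le\delta\}\ra_G\to0$.
\end{enumerate}
\end{ppn}

Let $\pi_N$ and $\pi$ have densities $\psi_N$ and $\psi$ with respect to $\cN(0,1)$. Then $\ell(x)=\ell_\hop(x)w(z(x))$, where $w$ is the density of $\pi_N^{\otimes M}$ with respect to $\cN(0,s_N)^{\otimes M}$. Regard $\se,\se',\sfp$ as functions of $z,z'\in\bbR^M$. For a Haar orthogonal matrix $U$, define
\[
w_1(\se)=\E_U[w(Uz)],\qquad w_2(\se,\se',\sfp)=\E_U[w(Uz)w(Uz')].
\]
With $v=\Var_\pi(z^2)>0$, set
\[
\omega_\kappa(\se)=\sqrt{\frac{2s^2}v}\exp\Big\{\frac{M\se^2}2\Big(\frac1{2s^2}-\frac{1-\kappa}v\Big)\Big\}.
\]

\begin{lem}[Proved in \S\ref{ss:deferred}]\label{l:llt}
Up to Lebesgue null sets, $w_1=(1+o(1))\omega_0$ uniformly for bounded $\sqrt M\,\se$. Moreover, for each $\kappa\in(0,1)$ there are $C,\delta>0$ with
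\[
w_2(\se,\se',\sfp)\le(1+\kappa)\,\omega_\kappa(\se)\,\omega_\kappa(\se')\,e^{CN|\sfp|^k}\qquad\text{when }|\se|,|\se'|,|\sfp|\le\delta.
\]
\end{lem}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{t:comparison}]
Assume first that $s\ne1$. Fix $\kappa\in(0,1)$, then a small $\delta>0$, and then a smaller $\delta'>0$. Let $\rho_N^\ast$ be the law of $R$ under $\nu_N^\ast\otimes\nu_N^\ast$.

\emph{Step 1: truncation.} Split $\iint\ell(x)\ell(x')\one\{|R|\le\delta'\}\,\de\nu_N^\ast\,\de\nu_N^\ast$ as $Y+Y'$, where $Y$ is the contribution of pairs with $|\se|,|\se'|,|\sfp|\le\delta$. Then $Y\le L^2\le Y+Y'+2\cC_{\delta'}L$, and hence
\begin{equation}\label{e:sandwich}
0\le L-\sqrt Y\le\sqrt{Y'}+2\cC_{\delta'}.
\end{equation}
Let $r_q$ be the density of a $q$-correlated standard Gaussian pair with respect to an independent pair. By Cauchy--Schwarz,
\[
\E Y'\le\sup_{|q|\le\delta'}\big(\E_{\pi_N\otimes\pi_N}r_q^2\big)^{M/2}\cdot\pi_N^{\otimes2M}\big(\max(|\se|,|\se'|,|\sfp|)>\delta\big)^{1/2}.
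\]
Since $\pi_N$ is centered and uniformly subgaussian, the last factor is at most $e^{-c(\delta)N}$. Also $\E_{\pi_N\otimes\pi_N}r_q^2\to1$ as $q\to0$, uniformly in $N$. So $\E Y'\le e^{-cN}$ for small $\delta'$. Proposition~\ref{p:caps} now gives $\E(L-\sqrt Y)\le e^{-cN^{1/3}}$.

Write $\E'$ for expectation given the spectrum of $W$. Recall that $A\ge e^{-N^{1/4}}$ on $\cG_N$. By Markov's inequality we may shrink $\cG_N$, keeping $\bbP(\cG_N)\to1$, so that on it
\begin{equation}\label{e:remainder}
\E'(L-\sqrt Y)/A=o(1).
\end{equation}
We work on $\cG_N$ from now on.

\emph{Step 2: first moment.} The expectation $\E'$ is computed by replacing $G$ with $UGO$, for independent Haar matrices $U,O$. For either spin space this gives $\E'L/A=\la w_1(\se)\ra_G$. If $\sqrt M\,\se\sim\cN(0,2s^2)$, then $\omega_\kappa(\se)$ has mean $(1-\kappa)^{-1/2}$, and $\omega_0(\se)$ has mean $1$. Thus Lemma~\ref{l:llt}, Proposition~\ref{p:gibbs}(a) and \eqref{e:remainder} yield
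\begin{equation}\label{e:first}
\E'\sqrt Y/A\ge1-o(1).
\end{equation}

\emph{Step 3: second moment.} Set
\[
\Omega_{C,\delta}(x,x')=\omega_\kappa(\se)\,\omega_\kappa(\se')\,e^{CN\varrho^k}\one\{|\se|,|\se'|,|\sfp|,|R|\le\delta\}.
\]
Let $(u,u')$ be a uniformly random orthogonal pair in $S_N$, and let $x_q^\pm=\sqrt{(1+q)/2}\,u\pm\sqrt{(1-q)/2}\,u'$. This is a uniformly random pair of overlap $q$. By Lemma~\ref{l:llt},
\begin{equation}\label{e:second}
\E'Y\le(1+\kappa)\int\E_{u,u'}\big[\ell_\hop(x_q^+)\,\ell_\hop(x_q^-)\,\Omega_{C,\delta}(x_q^+,x_q^-)\big]\,\rho_N^\ast(\de q).
\end{equation}
For $\ast=\sph$ the integral equals $A^2\la\Omega_{C,\delta}\ra_G$.

For $\ast=\Is$, Stirling's formula gives, at each atom $q$ with $|q|\le\delta$,
\[
\rho_N^\Is(\{q\})\le e^{C\delta+CNq^4}\rho_N^\sph\big([q-\tfrac1N,q+\tfrac1N]\big).
\]
Fix $u,u'$ for which the integrand in \eqref{e:second} is nonzero, and move $q$ by at most $1/N$. Then $\se,\se',\sfp$ move by $O(1/N)$. The sum $\|z(x_q^+)\|^2+\|z(x_q^-)\|^2$ is affine in $q$, with slope
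\[
(u,Wu)-(u',Wu')=2M\sfp-q\big[(u,Wu)+(u',Wu')\big]=O(\delta N).
\]
So the integrand, without its indicator, changes by a factor $e^{O_\kappa(\delta)}$. For small $\delta$, in both models, we obtain
\[
\E'Y/A^2\le(1+\kappa)^2\la\Omega_{C',2\delta}\ra_G,\qquad C'=C'(\kappa).
\]

By Proposition~\ref{p:gibbs}(b), the function $\omega_\kappa(\se)\one\{|\se|\le2\delta\}$ is bounded in $L^p(\mu_G)$ for some $p=p(\kappa)>1$, provided $\delta$ is small. Its mean therefore tends to $(1-\kappa)^{-1/2}$. H\"older's inequality and Proposition~\ref{p:gibbs}(c) show that replacing $e^{C'N\varrho^k}$ by $1$ changes $\la\Omega_{C',2\delta}\ra_G$ by $o(1)$. Hence
\[
\E'Y/A^2\le\frac{(1+\kappa)^2}{1-\kappa}+o(1).
\]
Together with \eqref{e:first}, this gives $\E'(\sqrt Y/A-1)^2\le\frac{(1+\kappa)^2}{1-\kappa}-1+o(1)$. Now use \eqref{e:remainder} and let $\kappa\downarrow0$.

\emph{The case $s=1$.} Here $A=1$, and the Hermite expansion gives $\Phi(q)=1+O(|q|^3)$. Let $Y$ be the contribution to $L^2$ of all pairs with $|R|\le\delta'$, so that \eqref{e:sandwich} holds with $Y'=0$. Since $\rho_N^\ast(|q|>r)\le2e^{-cNr^2}$, for small $\delta'$ we have $\E Y\le\int_{|q|\le\delta'}e^{CN|q|^3}\rho_N^\ast(\de q)\to1$. Also $\E(L-\sqrt Y)\to0$ and $\E L=1$. Thus $L\to1$ in probability.
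\end{proof}

\subsection{Deferred proof}\label{ss:deferred}

\begin{proof}[Proof of Lemma~\ref{l:llt}]
By rotational invariance of the Gaussian law, $w_2$ is the ratio of the densities of $(\se,\se',\sfp)$ under $\pi_N^{\otimes2M}$ and under $\cN(0,s_N)^{\otimes2M}$. This vector is the average of $M$ independent copies of $X=(z^2-s_N,\,z'^2-s_N,\,zz')$, where now $z,z'$ are independent scalars.

Under all small exponential tilts, $X$ has uniformly bounded exponential moments and uniformly nondegenerate covariance. The sum of three copies has a uniformly bounded density. Indeed, the density of a $2\times2$ Wishart matrix $K$ with three degrees of freedom is proportional to $e^{-\Tr K/2}$, and the extra weight from $\psi_N$ and the tilt is at most $Ce^{\Tr K/4}$. The local CLT for densities therefore applies uniformly to the tilted laws. Undoing the tilt, the density of the average at $y$ is
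\[
(1+o(1))\,(M/2\pi)^{3/2}\sqrt{\det\nabla^2J_N(y)}\;e^{-MJ_N(y)},
\]
uniformly in a fixed neighborhood of $0$. Here $J_N$ is the Cram\'er rate function of $X$, whose derivatives there are bounded uniformly in $N$.

As $\pi_N$ is centered, $X$ has covariance $\operatorname{diag}(v_N,v_N,s_N^2)$ with $v_N\to v$. In (CR), $J_N$ is even in $\sfp$. So in both settings
\[
J_N(\se,\se',\sfp)=\frac{\se^2+\se'^2}{2v_N}+\frac{\sfp^2}{2s_N^2}+O\big(\delta(\se^2+\se'^2)+(|\se|+|\se'|)\sfp^2+|\sfp|^k\big).
\]
The same holds for $\cN(0,s_N)$ with $2s_N^2$ in place of $v_N$. The terms $\sfp^2/(2s_N^2)$ cancel exactly in the ratio. Since $|\se|\sfp^2\le\eps\se^2+\eps^{-1}\sfp^4$ for every $\eps>0$, the bound on $w_2$ follows. The claim about $w_1$ is the same computation for the first coordinate of $X$.
\end{proof}

\section{Planted free energy and the cap bound}\label{s:planted}

In this section $(\phi_N)$ is any admissible sequence with limit $\phi$. We will use that $f\mapsto\E f\log f$ is uniformly continuous on $L^2$-bounded sets of nonnegative functions. This follows from
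\begin{equation}\label{e:entropy}
|u\log u-u'\log u'|\le C|u-u'|^{1/2}+C|u-u'|(u+u').
\end{equation}
In particular $\Psi$ is continuous on $[0,1]$, and $\Psi_N\to\Psi$ uniformly.

\subsection{The effect of one constraint}

Each $\Lambda_\ast$ is convex with slopes in $[0,\frac12]$. It satisfies $\Lambda_\ast(h)=h^2/4+O(h^3)$ and $\Lambda_\ast(h)<h^2/4$ for $h>0$. Consequently $I_\ast:[0,1]\to[0,\infty]$ is continuous and finite on $[0,1)$, it satisfies $I_\ast(q)\sim q^2/4$ at $0$, and $\Lambda_\ast(h)=\max_q\{hq/2-I_\ast(q)\}$.

\begin{lem}\label{l:scalar}
\begin{enumerate}
\item $\Psi$ is nondecreasing and convex, and it is $C^1$ on $[0,1)$. It is strictly convex unless $\psi(z)=e^{az-a^2/2}$ a.e.\ for some $a$.
\item As $q\downarrow0$, the ratio $I_\ast(q)/\Psi(q)$ tends to $0$ if $\E[Z\psi(Z)]\ne0$, and to $(s-1)^{-2}\in(0,\infty]$ otherwise. In particular, if $\alpha=\alpha_c$ and $\theta<1$, then $\cP_\ast$ vanishes somewhere in $(0,1]$.
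\end{enumerate}
\end{lem}

\begin{proof}
(a) We use F\"ollmer's drift. Weight the law of a Brownian motion $B$ by $\psi(B_1)$, and let $u(t,b)=\E\psi(b+\sqrt{1-t}\,Z)$. Under the weighted law, $\de B_t=d_t\,\de t+\de B'_t$ for a Brownian motion $B'$, where
\[
d_t=\partial_b\log u(t,B_t)=\E[B_1-B_t\mid B_t]/(1-t).
\]
By Doob's inequality $\sup_{t\le q}|d_t|\in L^2$ for $q<1$. It\^o's formula gives $\de\log u=\frac12d_t^2\,\de t+d_t\,\de B'_t$ and $\de d_t=\partial_b^2\log u\,\de B'_t$. Since $\Psi(q)=\E\log u(q,B_q)$,
\[
2\Psi'(q)=\E d_q^2=d_0^2+\int_0^q\E\big(\partial_b^2\log u(t,B_t)\big)^2\,\de t.
\]
The integrand vanishes at some $t\in(0,1)$ only if $\log u(t,\cdot)$ is affine. By injectivity of the heat semigroup, this forces $\psi$ to be an exponential.

(b) In the orthonormal Hermite basis, $T_q\psi=1+\sum_{j\ge1}c_jq^{j/2}\mathsf H_j$, with $c_1=\E[Z\psi(Z)]$ and $c_2=(s-1)/\sqrt2$. Use $\|\mathsf H_j\|_3\le2^{j/2}$ and $(1+y)\log(1+y)=y+y^2/2+O(|y|^3)$. This gives $\Psi(q)=c_1^2q/2+O(q^{3/2})$ in general, and $\Psi(q)=(s-1)^2q^2/4+O(q^3)$ if $c_1=0$. For the last assertion, the limit of the ratio at $0$ exceeds $\alpha_c$, so the infimum in \eqref{e:threshold} is attained.
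\end{proof}

Let $\mu$ be a probability measure on $S_N$ with mean $\ox$ and covariance $\Gamma$. Under $\mu\otimes\mu$, the overlap has mean and variance
\[
Q(\mu)=\|\ox\|^2/N,\qquad\sv(\mu)=N^{-2}\big(\|\Gamma\|_F^2+2(\ox,\Gamma\ox)\big).
\]
For $g\sim\cN(0,I_N)$, put $U_\mu(g)=\int\psi_N((g,x)/\sqrt N)\,\mu(\de x)$ and $H(\mu)=\E[U_\mu\log U_\mu]$. The functional $H$ is convex and takes values in $[0,\Psi_N(1)]$.

\begin{lem}\label{l:onestep}
The following hold for large $N$ and all $\mu$.
\begin{enumerate}
\item For each $\eps>0$ there is $C=C(\phi,\eps)$ such that for all $q\in[0,1]$,
\[
|H(\mu)-\Psi(q)|\le\eps+C\big(\sv(\mu)+|Q(\mu)-q|\big).
\]
\item If $\Psi$ is strictly convex and $q\in(0,1)$, there is $C=C(\phi,q)$ with
\[
H(\mu)\ge\Psi_N(q)+\Psi_N'(q)\,(Q(\mu)-q)-C\sv(\mu).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $Q=Q(\mu)$ and $\ox=\sqrt{NQ}\,e$ for a unit vector $e$. Let $U_0(g)=T_Q\psi_N((g,e))$, and let $\la\cdot\ra$ denote the average over $\mu\otimes\mu$.

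(a) By \eqref{e:entropy} we may assume $\psi_N=\psi$. Then
\[
\|U_\mu-U_0\|_2^2=\la\Phi(R(x,x'))\ra-2\la\Phi(R(x,\ox))\ra+\Phi(Q).
\]
Both overlaps have mean $Q$ and variance at most $\sv(\mu)$, and $\Phi$ is continuous on $[-1,1]$. By \eqref{e:entropy}, $|H(\mu)-\Psi(q)|\le\eps$ once $\sv(\mu)+|Q-q|$ is small. In the remaining case use that $H$ and $\Psi$ are bounded.

(b) By convexity $\Psi_N'(q)\to\Psi'(q)$. Let $J=[\frac q2,\frac{1+q}2]$. Outside $J$, the function $\Psi$ exceeds the tangent line of $\Psi_N$ at $q$ by a fixed positive amount. So (a) proves the claim when $Q\notin J$.

For $Q\in J$ we have $T_Q\psi_N(z)\ge ce^{-Cz^2}$, and therefore $\|\log T_Q\psi_N\|_2\le C$. Let $K(r)=\E[\psi_N(Z_1)\log T_Q\psi_N(Z_2)]$ for standard Gaussians of correlation $r$. This is a power series in $r$ whose coefficients have absolute sum at most $C$. Hence
\[
K(r)\ge K(\sqrt Q)+K'(\sqrt Q)(r-\sqrt Q)-C(r-\sqrt Q)^2,\qquad|r|\le1.
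\]
The variable $r=(x,e)/\sqrt N$ has mean $\sqrt Q$ and variance at most $\sv(\mu)/Q$. Nonnegativity of relative entropy gives
\[
H(\mu)\ge\E[U_\mu\log U_0]=\la K(r)\ra\ge\Psi_N(Q)-C\sv(\mu),
\]
and convexity of $\Psi_N$ finishes the proof.
\end{proof}

\subsection{The planted model}

Sample $x^0\sim\nu_N^\ast$. Given $x^0$, sample independent rows $g^1,\dots,g^m$ with density $\psi_N((g,x^0)/\sqrt N)$ relative to $\cN(0,I_N)$. Let also $y=\sqrt h\,x^0+\xi$, with $\xi$ an independent standard Gaussian vector. Call this law $\bbQ$. Relative to standard Gaussian measure, the observations $(g^1,\dots,g^m,y)$ have density
\[
L_{m,h}=\int\prod_{a\le m}\psi_N\Big(\frac{(g^a,x)}{\sqrt N}\Big)e^{\sqrt h(y,x)-hN/2}\,\nu_N^\ast(\de x).
\]
Thus $L_{M,0}=L$. Let $\mu_{m,h}$ be the conditional law of $x^0$ given the observations, and put
\[
F(m,h)=N^{-1}\E_\bbQ\log L_{m,h},\qquad\oq(m,h)=\E_\bbQ Q(\mu_{m,h})\in[0,1].
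\]
The Gaussian channel identities \cite{GSV,PP}, which hold for any bounded prior, read
\begin{equation}\label{e:immse}
\partial_hF=\oq/2,\qquad\partial_h\oq=N^{-1}\E_\bbQ\|\Gamma\|_F^2\ge0.
\end{equation}
Given the observations, a new row has density $U_{\mu_{m,h}}$. Therefore
\begin{equation}\label{e:increment}
N\big(F(m+1,h)-F(m,h)\big)=\E_\bbQ H(\mu_{m,h})\in[0,C].
\end{equation}
Increasing $h$ by $\delta$ amounts to also observing $\sqrt\delta\,x^0+\xi'$, with fresh noise $\xi'$. Since $H$ is convex, \eqref{e:increment} is nondecreasing in $h$.

We also have
\begin{equation}\label{e:initial}
\Lambda_\ast(h)\le F(0,h)\le\Lambda_\ast(h)+C(h+\log N)/N.
\end{equation}
For Ising spins the first inequality is an equality. For spherical spins, let
\[
L^{\rm g}(y)=\E_{x\sim\cN(0,I_N)}e^{\sqrt h(y,x)-h\|x\|^2/2}=(1+h)^{-N/2}e^{h\|y\|^2/(2+2h)}.
\]
This is a probability density relative to $\cN(0,I_N)$, and $\E_\bbQ\log L^{\rm g}=N\Lambda_\sph(h)$. Nonnegativity of relative entropy gives the lower bound. Restricting the Gaussian integral to $N\le\|x\|^2\le N+1$ gives $L^{\rm g}\ge cN^{-1/2}e^{-h/2}L_{0,h}$, hence the upper bound.

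\begin{lem}\label{l:conc}
Uniformly for $m\le M$ and bounded $h$, the variable $X=\log L_{m,h}-NF(m,h)$ satisfies $\E_\bbQ X^2\le CN$ and $\bbQ(|X|>tN)\le e^{-c(t)N^{1/3}}$ for each $t>0$. The constants depend only on $\alpha$ and on bounds for $h$ and $\|\psi_N\|_2$. If $h=0$ and $\psi_N\ge\eps>0$, the tail bound improves to $e^{-c(t,\eps)N}$.
\end{lem}

\begin{proof}
By symmetry $\E_\bbQ[X\mid x^0]=0$. Reveal $x^0$, then the rows one at a time, and then $\xi$. Let $U$ be $L_{m,h}$ divided by the same quantity with row $a$ deleted. The martingale increment of $X$ at row $a$ equals that of $\log U$. Given the other observations, $g^a$ has density $U$. So $\E_\bbQ U^{-1}\le1$ and $\E_\bbQ U\le\|\psi_N\|_2^2$, and the increment has $L^p$ norm at most $Cp$.

The last increment has $L^p$ norm at most $C\sqrt{pN}$, because $X$ is $\sqrt{hN}$-Lipschitz in $\xi$. Rio's inequality \cite{Rio} states that $\|\sum D_i\|_{L^p}^2\le(p-1)\sum\|D_i\|_{L^p}^2$ for martingale differences and $p\ge2$. It gives $\|X\|_{L^p}\le Cp^{3/2}\sqrt N$. Take $p=2$ and $p=cN^{1/3}$.

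If $\psi_N\ge\eps$, then $U+U^{-1}$ has mean at most $\|\psi_N\|_2^2+\eps^{-1}$ even conditionally on $x^0$ and the other rows. The increments then have bounded conditional exponential moments, and Bernstein's inequality for martingales applies.
\end{proof}

\begin{lem}\label{l:overlap}
Write $\mu=\mu_{m,h}$. Uniformly for $m\le M$, bounded $h$ and $\delta\in(0,1]$,
\begin{align}
\E_\bbQ\sv(\mu)&\le\frac3N\,\partial_h\oq(m,h)+\frac2{Nh},\label{e:thermal}\\
\E_\bbQ\big[\sv(\mu)+|Q(\mu)-\oq(m,h)|\big]&\le4\big(\oq(m,h+\delta)-\oq(m,h)\big)+\frac C{\delta\sqrt N}.\label{e:total}
\end{align}
\end{lem}

\begin{proof}
Given the observations, $(\ox,x^0)$ has variance $(\ox,\Gamma\ox)$. Estimate $(\ox,x^0)$ by $h^{-1/2}(\ox,y)-\Tr\Gamma$. Since $\nabla_\xi\ox=\sqrt h\,\Gamma$, the error is $h^{-1/2}((\ox,\xi)-\operatorname{div}_\xi\ox)$. Two Gaussian integrations by parts (the second order Stein formula \cite{BZ}) compute its second moment, giving
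\[
\E_\bbQ(\ox,\Gamma\ox)\le h^{-1}\E_\bbQ\|\ox\|^2+\E_\bbQ\|\Gamma\|_F^2.
\]
With \eqref{e:immse}, this proves \eqref{e:thermal}.

For \eqref{e:total}, let $\Delta=\oq(m,h+\delta)-\oq(m,h)$ and $\lambda=\|\Gamma\|_{\rm op}$. The additional observation $\sqrt\delta\,x^0+\xi'$ reduces the optimal mean squared error for $x^0$ by $N\Delta$. Linear estimation along the top eigenvector of $\Gamma$ already gains $\delta\lambda^2/(1+\delta\lambda)\ge\lambda-1/\delta$. As $\sv(\mu)\le2\lambda/N$, we get $\E_\bbQ\sv(\mu)\le2\Delta+2/(N\delta)$.

Next let $S$ be the conditional expectation of $\frac2{N\delta}\log(L_{m,h+\delta}/L_{m,h})$ given the observations at level $h$. Applying \eqref{e:immse} with prior $\mu$ shows that $S\ge Q(\mu)$. Also $\E_\bbQ[S-Q(\mu)]\le\Delta$. By Lemma~\ref{l:conc}, $\E_\bbQ|S-\E_\bbQ S|\le C/(\delta\sqrt N)$. Hence $\E_\bbQ|Q(\mu)-\oq(m,h)|\le2\Delta+C/(\delta\sqrt N)$.
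\end{proof}

\subsection{Free energy bounds}

\begin{ppn}\label{p:upper}
For each fixed $h_0\ge0$,
\[
\limsup_{N\to\infty}F(M,h_0)\le\max_{0\le q\le1}\{\cP_\ast(q)+h_0q/2\}.
\]
\end{ppn}

\begin{proof}
Extend $\Psi$ by $\Psi(1)$ on $[1,\infty)$. Fix $\eps\in(0,1)$, and for $K\ge1$ define
\[
b(t,h)=\eps h+\frac1K\log\int_0^1e^{K(t\Psi(q)+hq/2-I_\ast(q))}\,\de q.
\]
This function is convex, with $\partial_h^2b\le K$. By Jensen's inequality,
\begin{equation}\label{e:super}
\Psi(2\partial_hb-2\eps)\le\partial_tb\le\Psi(1).
\end{equation}
Let $E_m=\sup_{h\ge0}\{F(m,h)-b(m/N,h)\}$. We have $0\le F(m,h)\le C+h/2$, $b(t,0)\le t\Psi(1)$, and $b(t,h)\ge(1+\eps)h/2-C_\eps$. So the supremum is attained in an interval $[0,h_\eps]$ that does not depend on $m,N,K$. On this interval $b(0,h)\to\eps h+\Lambda_\ast(h)$ uniformly as $K\to\infty$. By \eqref{e:initial}, we can fix $K$ so that $E_0\le\eps$ for large $N$.

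Let $h$ attain $E_{m+1}$, and put $p=2\partial_hb(m/N,h)$. Both $F$ and $b$ change by $O(1/N)$ between steps $m$ and $m+1$. For $\eta\in(0,\frac12)$, maximality at $h$ therefore gives
\[
\frac{\eta-\eta^2}2\,\oq(m,h+\eta^2)\le F(m,h+\eta)-F(m,h)\le\frac{\eta p}2+K\eta^2+\frac CN.
\]
Thus $\oq(m,h+\eta^2)\le p+\eps$ for a small $\eta=\eta(\eps,K)$ and large $N$.

Divide $[h,h+\eta^2]$ into $n$ equal intervals. On one of them, with left endpoint $h'$, the function $\oq(m,\cdot)$ grows by at most $1/n$. Take $n$ large and then $N$ large. Monotonicity of \eqref{e:increment}, Lemma~\ref{l:onestep}(a) and \eqref{e:total} give
\[
N\big(F(m+1,h)-F(m,h)\big)\le\E_\bbQ H(\mu_{m,h'})\le\Psi(\oq(m,h'))+\eps\le\Psi(p+\eps)+\eps,
\]
uniformly in $m<M$. By convexity and \eqref{e:super}, the corresponding increment of $Nb$ is at least $\Psi(p-2\eps)$. Uniform continuity of $\Psi$ now yields $E_{m+1}\le E_m+\eps'/N$, where $\eps'\to0$ as $\eps\to0$. Hence
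\[
F(M,h_0)\le b(\alpha,h_0)+\eps+\alpha\eps'\le\max_q\{\cP_\ast(q)+h_0q/2\}+\eps h_0+\eps+\alpha\eps'.\qedhere
\]
\end{proof}

\begin{ppn}\label{p:lower}
If $\Psi$ is strictly convex and $q\in(0,1)$, there is $C=C(\phi,\alpha,q)$ such that for large $N$,
\[
F(M,0)\ge\alpha\Psi_N(q)-I_\ast(q)-CN^{-1/2}.
\]
\end{ppn}

\begin{proof}
Let $r=2\Psi_N'(q)$ and $h_m=u+r(M-m)/N$. By Lemma~\ref{l:onestep}(b), \eqref{e:immse} and \eqref{e:increment},
\begin{multline*}
N\big(F(m+1,h_{m+1})-F(m,h_m)\big)\\
\ge\Psi_N(q)-\frac{rq}2-\frac r2\big(\oq(m,h_m)-\oq(m,h_{m+1})\big)-C\,\E_\bbQ\sv(\mu_{m,h_{m+1}}).
\end{multline*}
Average over $u\in[N^{-1/2},2N^{-1/2}]$. Since $\oq$ is monotone in $h$ with values in $[0,1]$, its difference above averages to at most $rN^{-1/2}$. By \eqref{e:thermal}, $\E_\bbQ\sv$ averages to at most $5N^{-1/2}$. Sum over $m<M$. It remains to use $F(M,u)\le F(M,0)+N^{-1/2}$ and, from \eqref{e:initial}, $F(0,h_0)\ge\frac{rqM}{2N}-I_\ast(q)$.
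\end{proof}

\subsection{The cap bound}\label{ss:caps}

\begin{proof}[Proof of Proposition~\ref{p:caps}]
By Assumption~\ref{a:main}, $\cP_\ast$ is bounded above by a negative constant on $[\delta^2/4,1]$. So we can fix $h>0$ with $\max_q\{\cP_\ast(q)+hq/2\}\le h\delta^2/8$.

The supremum defining $\cC_\delta$ may be taken over a countable dense set. Choose a measurable $v=v(G)$ whose cap has weight at least $\cC_\delta/2$. Then $\bbQ(R(x^0,v)>\delta)\ge\E\cC_\delta/2$. Consider the event $\mathcal A=\{(y,v)\ge\delta\sqrt h\,N\}$. Since $\xi$ is independent of $(x^0,G)$, we have $\bbQ(\mathcal A)\ge\E\cC_\delta/4$.

When $(G,y)$ is standard Gaussian, $\mathcal A$ has probability at most $e^{-h\delta^2N/2}$. Changing measure,
\[
\bbQ(\mathcal A)\le e^{-h\delta^2N/4}+\bbQ\big(\log L_{M,h}>h\delta^2N/4\big).
\]
The last term is at most $e^{-cN^{1/3}}$ by Proposition~\ref{p:upper} and Lemma~\ref{l:conc}.
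\end{proof}

\section{Hopfield free energy and Gibbs measure}\label{s:hopfield}

In this section we assume (HT) or (CR), and $s\ne1$.

\subsection{Gaussian representation and random matrix inputs}

Let $\zeta>\lambda_{\max}(\beta W)$ solve $\Tr(\zeta-\beta W)^{-1}=N$. Put $D=\zeta-\beta W$ and $V=\Tr D^{-2}$, so that $V\le N^2$. Let $y\sim\cN(0,D^{-1})$, and let $f$ be the density of $\|y\|^2$. We use polar coordinates as in \cite[Lemma 4.13]{DGHL}. If $y=\sqrt{1+t}\,x$ with $x\in S_N$, then $(t,x)$ has law
\begin{equation}\label{e:polar}
Nf(N)\,(1+t)^{N/2-1}e^{-t(x,Dx)/2}\,\de t\,\mu_G(\de x).
\end{equation}
Integrating over $x$, and comparing normalizations, gives
\begin{equation}\label{e:coarea}
\big\la e^{-t(x,Dx)/2}\big\ra_G=(1+t)^{1-N/2}\,\frac{f(N+Nt)}{f(N)},\qquad
A=K_N\,\frac{e^{N\zeta/2}f(N)}{\sqrt{\det D}},
\end{equation}
where $K_N$ is deterministic.

A subscript $0$ marks these objects at $\beta_0=(s-1)/s$. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $\beta_0W$, and set $\zeta_\star=1+\alpha(s-1)$. When $\theta=1$, this is the right edge of the limiting spectrum of $\beta_0W$. We quote the following results.

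\begin{fac}\label{f:rmt}
With probability tending to one, $\|W\|_{\rm op}\le C$. Moreover:
\begin{enumerate}
\item If $0<\theta<1$, then $\zeta_0=\zeta_\star+O_\bbP(N^{-1})$. In probability, $V_0/N\to(1-\theta)^{-1}$ and $\zeta_0-\lambda_1$ tends to a positive constant.
\item If $\theta=1$, then $N^{2/3}(\zeta_0-\zeta_\star)$, $N^{-2/3}(\zeta_0-\lambda_1)^{-1}$ and $(N^{-4/3}V_0)^{\pm1}$ are all $O_\bbP(1)$.
\item If $\theta=1$, then $\mathcal T_N:=s^{-1/3}N^{2/3}(\lambda_1-\zeta_\star)\Rightarrow\TW$.
\item If $\theta=1$, then with probability tending to one, $\Tr(\zeta_\star+u-\beta_0W)^{-1}\ge N(1-C\sqrt u)$ for all $u\ge N^{-3/5}$.
\item Let $\theta=1$ and $s>1$. For a deterministic $\zeta_\sharp=\zeta_\star+O(N^{-1})$, the sum $\sum_i\log|\zeta_\sharp-\lambda_i|$, centered and divided by $(\frac23\log N)^{1/2}$, converges jointly with $\mathcal T_N$ to an independent pair $(Z,\TW)$. Also $\max_i|\zeta_\sharp-\lambda_i|^{-1}=O_\bbP(N^{2/3})$.
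\end{enumerate}
\end{fac}

Parts (a) and (b) are \cite[Lemma 6.4 and Fact 4.5]{DGHL}, with convergence of the extreme eigenvalues. Part (c) is \cite{Joh} for $s>1$ and \cite[Theorem 2]{Ma} for $s<1$; in both cases the scale follows from $\sqrt\alpha=|s-1|^{-1}$.

Part (d) follows from the exterior local law \cite[Theorem 2.5 and Remark 2.7]{BEKYY}. For small $u$, that law puts the normalized trace within $N^{-1/2+o(1)}u^{-1/4}\le\sqrt u$ of the Marchenko--Pastur transform, which is $1-O(\sqrt u)$. For other $u$ the claim is trivial.

The joint limit in (e) is due to Collins-Woodfin and Le \cite[Section 5]{CWL}. The last assertion of (e) holds because the rescaled top eigenvalues converge to the Airy$_1$ point process \cite{RRV}, which almost surely has no point at $0$.

\begin{lem}\label{l:density}
Let $a_1\ge\dots\ge a_n>0$ satisfy $\sum a_j^2=1$. Let $p$ be the density of $S=\sum a_j(Z_j^2-1)$, with $Z_j$ independent standard Gaussians. With universal constants:
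\begin{enumerate}
\item $c\le p(0)\le C$;
\item $|p'|\le C$ on $[-\frac14,\frac14]$;
\item if $a_1\to0$, then $p$ converges uniformly to the density of $\cN(0,2)$;
\item $|\log p(t)+t/(2a_1)|\le Ca_1^{-2}\log(2+t/a_1)$ for all $t\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \cite[Lemma 4.14]{DGHL}. For (b), Laplace inversion gives
\[
p(t)=\frac1{2\pi\mathrm i}\int e^{tw}\prod_je^{a_jw}(1+2a_jw)^{-1/2}\,\de w.
\]
Since $t+\sum a_j\ge\frac34$, we may deform the contour to the rays $\arg w=\pm2\pi/3$. At $|w|=r$ the $j$th factor has modulus $e^{-\chi(2a_jr)/4}$, where $\chi(y)=y+\log(1-y+y^2)$. We have $\chi'(y)=\frac{y+y^2}{1-y+y^2}\ge\min(y,1)$, so $\chi(y)\ge\frac12\min(y^2,y)$. The integrand is thus at most $\exp(r/8-\min(r^2/2,r/4))$, and we can differentiate in $t$.

Part (c) follows by Fourier inversion and dominated convergence. Indeed, for $a_1\le\frac12$ the characteristic function has modulus $\prod_j(1+4a_j^2r^2)^{-1/4}\le(1+r^2)^{-1}$.

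For (d), tilt by $e^{\lambda S}$, with $\lambda\in[0,\frac1{2a_1})$ chosen to make the mean equal to $t$. With $y_j=2\lambda a_j$, the tilted weights are $a_j/(1-y_j)$, and $t=\sum_j2\lambda a_j^2/(1-y_j)$. Writing $d=1-y_1$, we get
\[
a_1(d^{-1}-1)\le t\le(a_1d)^{-1}.
\]
So $\lambda t=t/(2a_1)+O(a_1^{-2})$ and $d^{-1}\le1+t/a_1$. By (a), the tilted density at $t$ lies in $[cd,C]$. Finally,
\[
0\le\log\E e^{\lambda S}=\tfrac12\sum_j\big(-\log(1-y_j)-y_j\big)\le Ca_1^{-2}\log(2/d).
\]
Undoing the tilt proves (d).
\end{proof}

\subsection{The free energy past criticality}

In (CR), put $\eps=(\sqrt{1+\tau_N}-1)/s_N$, so that $\eps=\tau_N/(2s)+O(\tau_N^2)$. Direct computation using $\alpha(s-1)^2=1$ gives
\begin{equation}\label{e:algebra}
\beta=(1+\eps)\beta_0,\qquad\frac s{s_N}=1-(s-1)\eps,\qquad(1+\eps)\zeta_\star=1+\alpha(s_N-1)-s_N\eps^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:hopfield}]
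By \eqref{e:coarea} at $\beta_0$,
\[
\frac A{A_0}=\Big(\frac s{s_N}\Big)^{M/2}e^{N\eps\zeta_0/2}(1+\eps)^{1-N/2}\,\frac{f_0(N+N\eps)}{f_0(N)}.
\]
Apply Lemma~\ref{l:density}(d) with $a_j=(\zeta_0-\lambda_j)^{-1}V_0^{-1/2}$ and $t=N\eps V_0^{-1/2}$. By Fact~\ref{f:rmt}(b), $a_1^{-1}=O_\bbP(1)$ and $t=O_\bbP(N^{1/3}\tau_N)$. So, up to the stated error,
\[
\log\frac A{A_0}=\frac N2\Big[\alpha\log(1-(s-1)\eps)-\log(1+\eps)+\eps\zeta_\star\Big]+\frac{N\eps}2(\lambda_1-\zeta_\star).
\]
The bracket equals $-s\eps^3/3+O(\eps^4)$. As $N\tau_N^4\to0$, the expansion follows from Fact~\ref{f:rmt}(c).

Now let $s>1$ and $y_i=(\zeta_0-\zeta_\sharp)/(\zeta_0-\lambda_i)$. The equation for $\zeta_0$ gives $\sum_iy_i=N(\zeta_0-\zeta_\sharp)$, so
\[
N\zeta_0-\log\det D_0=N\zeta_\sharp-\sum_i\log|\zeta_\sharp-\lambda_i|+\sum_i\big(y_i+\log|1-y_i|\big).
\]
By Fact~\ref{f:rmt}(b),(e), both $\sum_iy_i^2$ and $\max_i|1-y_i|^{-1}$ are $O_\bbP(1)$, and hence so is the last sum. Lemma~\ref{l:density}(a) gives $\log f_0(N)=-\frac23\log N+O_\bbP(1)$. By \eqref{e:coarea}, $\log A_0$ therefore equals $-\frac12\sum_i\log|\zeta_\sharp-\lambda_i|$ up to a deterministic term and an error $O_\bbP(1)$. Independence follows from Fact~\ref{f:rmt}(e).
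\end{proof}

\subsection{Energy and overlap estimates}\label{ss:gibbs}

\begin{proof}[Proof of Proposition~\ref{p:gibbs}]
Let $\cG_N$ be the event that $\|W\|_{\rm op}\le C$, $A\ge e^{-N^{1/4}}$, and the following hold with deterministic error terms:
\begin{itemize}
\item $\zeta=1+\alpha(s_N-1)+o(N^{-1/2})$;
\item in (HT), $\|D^{-1}\|_{\rm op}\le C$ and $V/N=(1-\theta)^{-1}+o(1)$;
\item in (CR), $V\ge N^{6/5}$, and $N-\Tr(D+u)^{-1}\le CN(\eta_N+\sqrt u)$ for $u\ge0$, where $\eta_N=\tau_N+N^{-3/10}$.
\end{itemize}
We check that $\bbP(\cG_N)\to1$. The bound on $A$ follows from \eqref{e:hop-clt} and Theorem~\ref{t:hopfield}, since $N\tau_N^3=o(N^{1/4})$. In (HT) the rest is Fact~\ref{f:rmt}(a). In (CR), the number $\zeta'=\zeta/(1+\eps)$ solves $\Tr(\zeta'-\beta_0W)^{-1}=(1+\eps)N$, so $\lambda_1<\zeta'\le\zeta_0$. Thus $\zeta'=\zeta_\star+O_\bbP(N^{-2/3})$ and $V\ge V_0/4$. The estimate on $\zeta$ follows from \eqref{e:algebra}. The last condition follows from Fact~\ref{f:rmt}(d), because with probability tending to one
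\[
\Tr(D+u)^{-1}\ge(1+\eps)^{-1}\Tr\big(\zeta_\star+N^{-3/5}+u-\beta_0W\big)^{-1}.
\]

On $\cG_N$ we have $f(N)\ge cV^{-1/2}\ge c/N$, and
\begin{equation}\label{e:forms}
(x,Dx)=N-\beta M\se+o(\sqrt N),\qquad(x,Dx')=\zeta NR-\beta M\sfp.
\end{equation}

\emph{Parts (a) and (b).} By \eqref{e:coarea} and \eqref{e:forms}, for $|t|\le\frac12$,
\[
\log\big\la e^{t\beta M\se/2}\big\ra_G=\frac{Nt^2}4+\log\frac{f(N+Nt)}{f(N)}+O(N|t|^3)+o(\sqrt N|t|).
\]
We claim that the logarithm on the right equals $-(1-\theta)Nt^2/4+o(1)$ for $t=O(N^{-1/2})$. We also claim that for small $|t|$ it is at most
\[
-(1-\theta-o(1))Nt^2/4+CN|t|^3+C.
\]
In (HT), the first claim is Lemma~\ref{l:density}(c). For the second, tilt $\|y\|^2-N$ with parameter $\lambda=Nt/(2V)$. The logarithmic moment generating function is $V\lambda^2+O(N|\lambda|^3)$, and the tilted density is at most $CN^{-1/2}$ by Lemma~\ref{l:density}(c).

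In (CR), both claims follow from Lemma~\ref{l:density}(a),(b) when $|t|\le N^{-2/5}/4$. For larger $|t|$, note that $\sup f\le C$, because the eigenvalues of $D^{-1}$ are bounded below. The logarithm is then at most $\log(CN)=o(Nt^2)$.

Substitute $\lambda=t\beta\sqrt M/2$. We obtain $\log\la e^{\lambda\sqrt M\se}\ra_G\to s^2\lambda^2$ for fixed $\lambda$, which proves (a). We also obtain the upper bound $(1+\kappa)s^2\lambda^2+C$ for $|\lambda|\le c(\kappa)\sqrt M$. Since $1-\kappa<(1+\kappa)^{-1}$, Chernoff's bound gives (b).

\emph{Part (c).} Let $y'$ be an independent copy of $y$, and let $\mathcal Q$ be a quadratic form on $\bbR^{2N}$ of bounded operator norm. Restricting \eqref{e:polar} to $t\in[0,1/N]$ in each variable shows that
\[
\big\la e^{\mathcal Q(x,x')}\big\ra_G\le Cf(N)^{-2}\,\E e^{\mathcal Q(y,y')}\le CN^2\,\E e^{\mathcal Q(y,y')}.
\]
For $0\le\lambda\le\frac12$, apply this to $\lambda(x,Dx')$ and to $-\frac\lambda2\|x-x'\|^2=\lambda N(R-1)$. This gives
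\begin{align*}
\big\la e^{\lambda(x,Dx')}\big\ra_G&\le CN^2(1-\lambda^2)^{-N/2},\\
\big\la e^{\lambda NR}\big\ra_G&\le\frac{CN^2e^{\lambda N}}{\sqrt{\det(1+2\lambda D^{-1})}}
=CN^2\exp\Big\{\frac12\int_0^{2\lambda}\big(N-\Tr(D+u)^{-1}\big)\,\de u\Big\}.
\end{align*}
The last exponent is at most $V\lambda^2$ in (HT), and at most $CN\lambda(\eta_N+\sqrt\lambda)$ in (CR). Apply Chernoff's bound with $\lambda=cr$ in the first estimate and $\lambda=cr^{k-2}$ in the second. Using the symmetry $x'\mapsto-x'$ and \eqref{e:forms}, we get
\[
\la\one\{\varrho>r\}\ra_G\le CN^2e^{-cNr^{k-1}},\qquad r_N\le r\le1,
\]
where $r_N=N^{-2/5}$ in (HT) and $r_N=C\eta_N$ in (CR). In both settings $Nr_N^k\to0$ and $Nr_N^{k-1}\ge N^{1/10}$. So the region $\varrho\le r_N$ contributes $o(1)$ in (c). For small $\delta$, integrating the tail bound shows that $r_N<\varrho\le\delta$ does too.
\end{proof}

\section{Sharpness of the threshold}\label{s:sharp}

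In this section $L$ and $\bbQ$ refer to the fixed activation $\phi$, with $m=M$ and $h=0$. Viewing $\bbQ$ as a law of $G$, we have $\de\bbQ/\de\bbP=L$.

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{i:above}]
By continuity, $\cP_\ast(q)>0$ for some $q\in(0,1)$. This remains true for $\psi'=(1-\eps)\psi+\eps$ with $\eps$ small, and $\psi'$ is not an exponential. Let $L',\bbQ'$ correspond to $\psi'$. Proposition~\ref{p:lower} and Lemma~\ref{l:conc} give $\bbQ'(\log L'\le cN)\le e^{-cN}$. Since $\E_{\bbQ'}(1/L')\le1$, Cauchy--Schwarz gives
\[
\E\sqrt{L'}=\E_{\bbQ'}(L')^{-1/2}\le2e^{-cN/2}.
\]
Form $G'$ from $G$ by replacing each row, independently with probability $\eps$, by a fresh Gaussian row. Then $L'(G')=\E[L(G)\mid G']$, so $\E\sqrt L\le\E\sqrt{L'}$ by Jensen's inequality. Markov's inequality concludes the proof.
\end{proof}

\subsection{At the threshold}

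If $\cP_\ast$ has a zero in $(0,1)$, a change of size $t$ in the activation gains planted free energy of order $Nt$, at an entropy cost of order $Nt^2$.

\begin{lem}\label{l:tilt}
Suppose $\E[Z\phi(Z)]=0$ and $\cP_\ast(q)\ge0$ for some $q\in(0,1)$. There is $C$ with the following property. For every sequence $0\le t_N\to0$, some admissible sequence with limit $\phi$ has planted laws $\bbQ'$ satisfying, for large $N$,
\[
\E_\bbQ(\de\bbQ'/\de\bbQ)^2\le e^{CNt_N^2},\qquad\KL(\bbQ'\,\|\,\bbP)\ge\alpha Nt_N-C\sqrt N.
\]
\end{lem}

\begin{proof}
The function $\chi=T_q(\log T_q\psi)\in L^2$ is real analytic. It is not constant, because $T_q$ is injective, so it is not $\pi$-a.s.\ constant. Hence there is a bounded $\eta$ with $\E[\psi\eta]=0$ and $\E[\psi\eta\chi]=1$. Put $\psi_N=\psi(1+t_N\eta)$. The first bound holds conditionally on $x^0$ by independence of the rows, and then for $G$ alone by Jensen's inequality.

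Next, nonnegativity of relative entropy and self-adjointness of $T_q$ give
\[
\Psi_N(q)\ge\E[T_q\psi_N\log T_q\psi]=\E[\psi_N\chi]=\Psi(q)+t_N.
\]
By Lemma~\ref{l:scalar}, $\Psi$ is strictly convex, so Proposition~\ref{p:lower} gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{i:jump}]
Suppose the CLT holds. Then $L$ converges in law to a variable of mean one, so it is uniformly integrable. Hence $\bbQ$ is contiguous with respect to $\bbP$. By Lemma~\ref{l:scalar}, $\E[Z\phi(Z)]=0$ and $\cP_\ast(q)=0$ for some $q\in(0,1]$.

\emph{Case 1: $q<1$.} Apply Lemma~\ref{l:tilt} with $t_N=K/\sqrt N$. The first bound makes $\bbQ'$ contiguous with respect to $\bbQ$, and hence to $\bbP$. Let $L'=\de\bbQ'/\de\bbP$. Under $\bbQ'$, the variable $\log L'$ has mean at least $(\alpha K-C)\sqrt N$. By Lemma~\ref{l:conc} its variance is at most $CN$, with $C$ independent of $K$. For large $K$ we get $\bbQ'(\log L'>\sqrt N)\ge\frac12$. But this event has $\bbP$-probability at most $e^{-\sqrt N}$, a contradiction.

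\emph{Case 2: $q=1$ and $\log\psi$ is not $\pi$-a.s.\ constant.} Then $\ast=\Is$ and $\alpha\E_\pi\log\psi=\log2$. Under the planted law,
\[
\log L\ge\sum_{a\le M}\log\psi(z_a(x^0))-N\log2.
\]
The summands are i.i.d.\ with finite positive variance, and the right side has mean $O(1)$. So $\bbQ(\log L>N^{1/4})\ge\frac12-o(1)$, again contradicting contiguity.

\emph{Case 3: $q=1$ and $\psi=p^{-1}\one_S$ a.e., with $p=\bbP(Z\in S)\in(0,1)$.} Now $\ast=\Is$ and $p^\alpha=\frac12$. Let $n_m$ count the points of the cube that satisfy the first $m$ constraints. Then $L_{m,0}=p^{\alpha N-m}n_m$, so $L\notin(0,p)$. This contradicts the CLT whenever $s\ne1$, including when $\theta=1$.

If $s=1$, then $L\to1$ in $L^1$, and so does its conditional expectation $L_{M-2,0}$. Thus $1\le n_{M-2}\le2p^{-3}$ with probability tending to one. Let $\la\cdot\ra$ average over pairs of these solutions. The quantity $\la\Phi(R)\ra-1$ is a variance, hence nonnegative. So the conditional variance of $L/L_{M-2,0}$ is
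\[
\la\Phi(R)^2\ra-1\ge\la(\Phi(R)-1)^2\ra\ge(p^{-1}-1)^2/n_{M-2}.
\]
As this ratio is bounded by $p^{-2}$, it cannot tend to $1$ in probability, a contradiction.
\end{proof}

Case 3 includes the symmetric Ising perceptron at capacity, whose threshold window is described by Sah and Sawhney \cite{SS}.

\begin{proof}[Proof of Proposition~\ref{p:2mt}]
Since $\cF_\ast\le0$ and $\Phi$ is bounded, $\E L^2=\int\Phi^M\,\de\rho_N^\ast\le CN$. Suppose $\cP_\ast(q)\ge0$ for some $q\in(0,1)$. Apply Lemma~\ref{l:tilt} with $t_N=N^{-1/4}$, and let $L'=\de\bbQ'/\de\bbP$. By Jensen's inequality,
\[
\log\E L^2\ge\E_{\bbQ'}\log\frac{L^2}{L'}=\KL(\bbQ'\,\|\,\bbP)-2\,\KL(\bbQ'\,\|\,\bbQ)\ge\alpha N^{3/4}-C\sqrt N,
\]
a contradiction. At $q=1$ we have $\cP_\sph(1)=-\infty$ and
\[
\cP_\Is(1)=\alpha\E_\pi\log\psi-\log2\le\alpha\log\E_\pi\psi-\log2=\cF_\Is(1)\le0.
\]
The first inequality is strict unless $\psi$ is $\pi$-a.s.\ constant, that is, a multiple of an indicator. The final assertion of the proposition follows from Lemma~\ref{l:scalar}(b).
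\end{proof}

\begin{thebibliography}{BKMMZ19}

\bibitem[ALS22]{ALS} E.~Abbe, S.~Li and A.~Sly. Proof of the contiguity conjecture and lognormal limit for the symmetric perceptron. In \emph{FOCS 2021}, IEEE, 2022.

\bibitem[BL16]{BL} J.~Baik and J.~O. Lee. Fluctuations of the free energy of the spherical Sherrington--Kirkpatrick model. \emph{J. Stat. Phys.} 165, 2016.

\bibitem[BKMMZ19]{BKMMZ} J.~Barbier, F.~Krzakala, N.~Macris, L.~Miolane and L.~Zdeborov\'a. Optimal errors and phase transitions in high-dimensional generalized linear models. \emph{Proc. Natl. Acad. Sci. USA} 116, 2019.

\bibitem[BM19]{BM} J.~Barbier and N.~Macris. The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. \emph{Probab. Theory Related Fields} 174, 2019.

\bibitem[BZ21]{BZ} P.~C. Bellec and C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49, 2021.

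\bibitem[BEKYY14]{BEKYY} A.~Bloemendal, L.~Erd\H os, A.~Knowles, H.-T. Yau and J.~Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.} 19, 2014.

\bibitem[CLSX26]{CLSX} Y.~Cheng, S.-H. Liu, Q.-M. Shao and J.-Y. Xu. Critical-window fluctuations and disorder universality for the Sherrington--Kirkpatrick model. arXiv:2609.07446.

\bibitem[CL26]{CL} H.~Choo and J.~O. Lee. Free energy and fluctuations of generalized bipartite Sherrington--Kirkpatrick models and generalized Hopfield models. arXiv:2610.29055.

\bibitem[CEJKK18]{CEJKK} A.~Coja-Oghlan, C.~Efthymiou, N.~Jaafari, M.~Kang and T.~Kapetanopoulos. Charting the replica symmetric phase. \emph{Comm. Math. Phys.} 359, 2018.

\bibitem[CKPZ18]{CKPZ} A.~Coja-Oghlan, F.~Krzakala, W.~Perkins and L.~Zdeborov\'a. Information-theoretic thresholds from the cavity method. \emph{Adv. Math.} 333, 2018.

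\bibitem[CWL23]{CWL} E.~Collins-Woodfin and H.~G. Le. Free energy of the bipartite spherical SK model at critical temperature. arXiv:2308.15460.

\bibitem[DGHL26]{DGHL} H.~Du, S.~Gong, B.~Huang and Z.~Li. Free energy fluctuations of symmetric perceptron models up to and including criticality. arXiv:2610.31736.

\bibitem[DH26]{DH} H.~Du and B.~Huang. Fluctuations of the Sherrington--Kirkpatrick free energy at critical temperature. arXiv:2607.02172.

\bibitem[EKJ20]{EKJ} A.~El~Alaoui, F.~Krzakala and M.~I. Jordan. Fundamental limits of detection in the spiked Wigner model. \emph{Ann. Statist.} 48, 2020.

\bibitem[GSV05]{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 2005.

\bibitem[Joh01]{Joh} I.~M. Johnstone. On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} 29, 2001.

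\bibitem[JKOP21]{JKOP} I.~M. Johnstone, Y.~Klochkov, A.~Onatski and D.~Pavlyshyn. Spin glass to paramagnetic transition and triple point in spherical SK model. arXiv:2104.07629.

\bibitem[Lan22]{Lan} B.~Landon. Free energy fluctuations of the two-spin spherical SK model at critical temperature. \emph{J. Math. Phys.} 63, 2022.

\bibitem[Ma12]{Ma} Z.~Ma. Accuracy of the Tracy--Widom limits for the extreme eigenvalues in white Wishart matrices. \emph{Bernoulli} 18, 2012.

\bibitem[Mou21]{Mou} J.-C. Mourrat. Hamilton--Jacobi equations for mean-field disordered systems. \emph{Ann. H. Lebesgue} 4, 2021.

\bibitem[PP09]{PP} M.~Payar\'o and D.~P. Palomar. Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. \emph{IEEE Trans. Inform. Theory} 55, 2009.

\bibitem[RRV11]{RRV} J.~Ram\'irez, B.~Rider and B.~Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24, 2011.

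\bibitem[Rio09]{Rio} E.~Rio. Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} 22, 2009.

\bibitem[SS23]{SS} A.~Sah and M.~Sawhney. Distribution of the threshold for the symmetric perceptron. arXiv:2301.10701.

\end{thebibliography}

\end{document}
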